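\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kcut}{$k$\textsc{-Cut}\xspace}
\newcommand{\cheap}{\textsc{Cheap Split}\xspace}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Main}{\mathrm{Main}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{\bf A Short Proof of an FPT $1.99$-Approximation for $k$-Cut}
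\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \kcut problem asks for a partition of an edge-weighted graph into $k$ nonempty parts that cuts the least weight. Gupta, Lee and Li proved that it has a $(2-\eps)$-approximation in time $2^{O(k^6)}\cdot\widetilde O(n^4)$, for an absolute constant $\eps>0$.

We give a short proof of a stronger statement: a deterministic $1.99$-approximation in time $2^{O(k^2)}\cdot n^4$. The main step is an extremal argument. It shows that the near-minimum cuts worth removing together can be taken to form a small connected subgraph of a bounded-degree graph, where exhaustive search finds them. The only outside result we use is an algorithm that lists the $2$-cuts of a graph in order of weight.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \kcut is a graph $G=(V,E,w)$ with nonnegative edge weights, together with an integer $k\le|V|$. The task is to divide $V$ into $k$ nonempty parts so that the edges between different parts weigh as little as possible. Equivalently, we want a lightest edge set whose removal leaves at least $k$ components. Repeatedly removing a minimum cut gives a $2$-approximation~\cite{SV95}. Polynomial time allows no smaller constant under the Small Set Expansion Hypothesis~\cite{Man17}, and the exact problem is $W[1]$-hard with parameter $k$~\cite{DEFPR03}.

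Gupta, Lee and Li~\cite{GLL18a} showed that the factor $2$ can nevertheless be beaten in FPT time. Their randomized algorithm has ratio $1.9997$ and runs in time $2^{O(k^6)}\cdot\widetilde O(n^4)$. Later work has improved the ratio all the way to $1+\eps$ (see \S\ref{sec:related}). This note asks a different question: \emph{how little is needed to get below $2$?}

\begin{theorem}[Main Theorem]
\label{thm:main}
There is a deterministic $1.99$-approximation algorithm for \kcut on graphs with arbitrary nonnegative weights that runs in time $2^{O(k^2)}\cdot n^4$.
\end{theorem}

This implies the main theorem of~\cite{GLL18a}, including its running time. The proof uses no dynamic programming, color-coding, weight rounding, tree packing or graph decomposition. It also needs no subroutine for partial vertex cover or for minimum $4$-cut.

\subsection{Our Techniques}
\label{sec:techniques}

The \emph{price} of a cut is its weight divided by the number of new parts it creates. An optimal $k$-cut has price $\Opt/(k-1)$, and a minimum $2$-cut has at most twice that price. Our goal is to pay slightly less than twice for half of the $k-1$ new parts.

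\subsubsection{Step I: Reducing \kcut to \cheap}

We refine a partition greedily by price. If some proper union of our parts is also a union of optimal parts, we guess it and recurse on both sides. If not, then at every stage one of our parts still has a cut of price at most $\Opt/(k-1)$. So it is enough to approximate the price of a single cut. The guessing step and the counting behind it come from~\cite{GLL18a}. Greedy splitting by price is used in~\cite{GLL18a} and in~\cite{BFH19}, where price is called density.

\subsubsection{Step II: Dense Families}

Scale the minimum cut to $1$. The only hard case is when some cut has price close to $1/2$. Most parts of that cut then have boundary close to $1$, and much of its weight runs between such parts. This gives a \emph{dense} family: disjoint near-minimum cuts with weight $\Omega(j)$ running among its $j$ members. Cutting them all off has price noticeably below $1$, since each shared edge is paid for only once. Two crossing near-minimum cuts already give a $4$-cut of low price, so we may also assume that the near-minimum cuts are laminar. These observations are again adapted from~\cite{GLL18a}.

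\subsubsection{Step III: Finding a Dense Family}

Here we leave the route of~\cite{GLL18a}, which solves the laminar case using anchors, a knapsack argument, a decomposition into branches, and an approximation scheme for partial vertex cover. One extremal choice replaces all of this. Take a dense family with the fewest members, and subject to that with the largest union. Its members turn out to be siblings in the laminar order, and they remain connected if we ignore pairs joined by weight $O(1/k^2)$. Each set has only $O(k^2)$ siblings above that threshold, so brute force applies.

The connectivity half of this argument is the classical one that finds a highly edge-connected subgraph in a graph with many edges (compare~\cite{Mad71}). Ignoring very small weights is also a step in the partial vertex cover algorithm of~\cite{GLL18a}.

\paragraph{Roadmap.} Section~\ref{sec:prelims} defines \cheap. Section~\ref{sec:reduction} carries out Step~I, and Section~\ref{sec:split} carries out Steps~II and~III.

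\subsection{Other Related Work}
\label{sec:related}

\emph{FPT approximations:} Gupta, Lee and Li~\cite{GLL18b} lowered their ratio to $1.81$, in time $2^{O(k^2)}n^{O(1)}$, by treating the laminar case with an approximate dynamic program. Kawarabayashi and Lin~\cite{KL20} simplified that work and obtained ratio $5/3+\eps$ in time $2^{O(k^2\log k)}n^{O(1)}$. Theirs is the shortest earlier proof we know of. Our account of it rests on its abstract and on~\cite{GLL19,LSS20}, so we cannot exclude that some of our steps also appear there.

Lokshtanov, Saurabh and Surianarayanan~\cite{LSS20} reached ratio $1+\eps$ in time $(k/\eps)^{O(k)}n^{O(1)}$, combining sparsification, tree packing and unbreakable tree decompositions. Li and Vaughn~\cite{LV26} recently made that approach near-linear for fixed $k$ and $\eps$ on unweighted multigraphs. All of these ratios are better than ours; our contribution is the short argument.

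\emph{Exact algorithms:} \kcut is polynomial-time solvable for each fixed $k$~\cite{GH94}. See~\cite{GHLL22,LV26} for recent bounds.

\section{Notation and Preliminaries}
\label{sec:prelims}

Graphs are undirected and have no parallel edges, and arithmetic on weights takes unit time. For a vertex set $A$, let $d(A)$ be the weight of the edges with exactly one end in $A$. A \emph{family} always means a collection $\cA$ of pairwise disjoint nonempty vertex sets. We write $w(\cA)$ for the weight of the edges that join two different members of $\cA$, and $w(A,B)$ for $w(\{A,B\})$.

A \emph{cut} is a partition $\cT$ of $V$ into at least two nonempty parts; it is an \emph{$\ell$-cut} if it has $\ell$ parts. Set
\[
\gain(\cT):=|\cT|-1,\qquad \price(\cT):=w(\cT)/\gain(\cT).
\]
A nonempty family $\cA$ that does not cover $V$ defines the cut $\cut(\cA):=\cA\cup\{V\setminus\bigcup\cA\}$, for which
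\begin{equation}
\label{eq:cost}
\gain(\cut(\cA))=|\cA|,\qquad w(\cut(\cA))=\sum_{A\in\cA}d(A)-w(\cA).
\end{equation}
Sets $A$ and $B$ \emph{cross} if $A\cap B$, $A\setminus B$ and $B\setminus A$ are all nonempty. A collection is \emph{laminar} if no two of its sets cross. A laminar collection of nonempty subsets of an $n$-element set has fewer than $2n$ members.

\begin{theorem}[Listing Cuts~\cite{YWS10}]
\label{thm:list}
The $2$-cuts of a connected graph with $n$ vertices, $m$ edges and positive weights can be listed deterministically in non-decreasing order of weight, in time $O(nm\log(n^2/m))\le O(n^3)$ per cut.
\end{theorem}

The older listing algorithm of Vazirani and Yannakakis~\cite{VY92} would also do, at the cost of a factor $\widetilde O(n)$.

\begin{definition}[\cheap]
\label{def:cheap}
Given a graph $H$ with at least two vertices and an integer $r\ge1$, find a cut $\cC$ of gain at most $r$ such that every cut $\cT$ of $H$ satisfies
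\begin{enumerate}
\item[(a)] $\price(\cC)\le 2\price(\cT)$, and
\item[(b)] $\price(\cC)\le 1.98\price(\cT)$ if $\gain(\cT)\le 2r$.
\end{enumerate}
\end{definition}

\section{Reduction to \cheap}
\label{sec:reduction}

\begin{theorem}
\label{thm:reduction}
Let $\Split(H,r)$ solve \cheap in time $f(k)\cdot n^4$ whenever $r<k$ and $H$ has at most $n$ vertices. Then Algorithm~\ref{alg:main} is a $1.99$-approximation for \kcut and runs in time $2^{O(k^2)}f(k)\cdot n^4$.
\end{theorem}

\begin{algorithm}[ht]
\caption{$\Main(G=(V,E,w),k)$}
\label{alg:main}
\begin{algorithmic}[1]
\State $\cP\gets\{V\}$
\While{$|\cP|<k$}
  \State $r\gets k-|\cP|$; run $\Split(G[P],r)$ for each $P\in\cP$ with $|P|\ge2$
  \State take a returned cut of least price, and replace its set $P$ in $\cP$ by the parts of that cut
\EndWhile
\State record $\cP$
\For{each union $L$ of some but not all parts of $\cP$}
  \For{each $k'\in\{1,\dots,k-1\}$ with $k'\le|L|$ and $k-k'\le|V\setminus L|$}
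    \State record $\Main(G[L],k')\cup\Main(G[V\setminus L],k-k')$
  \EndFor
\EndFor
\State \Return the lightest recorded partition
\end{algorithmic}
\end{algorithm}

\subsection{The Approximation Factor}

Each split has gain between $1$ and $r$, so the while loop ends with exactly $k$ parts. From now on $\cP$ denotes this final partition. We prove the ratio by induction on $k$, the case $k=1$ being trivial. Let $k\ge2$, and fix an optimal $k$-cut $\cS^*$, of weight $\Opt$. Call a set $L$ with $\emptyset\ne L\ne V$ \emph{common} if it is both a union of parts of $\cP$ and a union of parts of $\cS^*$.

Suppose there is a common set $L$, made up of $k'$ parts of $\cS^*$. Then $\Opt=d(L)+W_1+W_2$, where $W_1$ and $W_2$ are the weights of the partitions that $\cS^*$ induces on $L$ and on $V\setminus L$. By induction, the partition recorded for $L$ and $k'$ has weight at most $d(L)+1.99(W_1+W_2)\le1.99\,\Opt$, as required.

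So assume that there is no common set, and let $\theta:=\Opt/(k-1)$.

\begin{claim}
\label{clm:part}
At the start of each iteration of the while loop, there is a current part $P$ such that $G[P]$ has a cut of gain at most $k-1$ and price at most $\theta$.
\end{claim}

\begin{proof}
Let $\cP'$ be the current partition, so $\cP$ refines $\cP'$. Form the bipartite graph that joins $P\in\cP'$ to $S\in\cS^*$ when $P\cap S\neq\emptyset$. In each of its components, the parts on the two sides have the same union. As no set is common, the graph is connected, and so it has at least $|\cP'|+k-1$ edges.

Let $\cT_P$ be the partition that $\cS^*$ induces on $P$. Its size is the degree of $P$ in the bipartite graph, which is at most $k$. Hence
\[
\sum_{P\in\cP'}(|\cT_P|-1)\ge k-1
\qquad\text{and}\qquad
\sum_{P\in\cP'}w(\cT_P)\le\Opt .
\]
By averaging, some $\cT_P$ with at least two parts has price at most $\theta$.
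\end{proof}

By Claim~\ref{clm:part} and Definition~\ref{def:cheap}, every iteration uses a cut of price at most $2\theta$, and of price at most $1.98\,\theta$ if $r\ge(k-1)/2$. The gains of all iterations sum to $k-1$, and $r$ is the gain still to come. So the iterations with $r\ge(k-1)/2$ account for at least half of the total gain, and
\[
w(\cP)\le\frac{k-1}{2}\cdot1.98\,\theta+\frac{k-1}{2}\cdot2\theta=1.99\,\Opt .
\]

\subsection{Running Time}

One call of $\Main$ runs $\Split$ at most $k^2$ times. It makes at most $k2^{k+1}$ recursive calls, each with a smaller parameter and each prepared in $O(n^2)$ time. The recursion therefore has $2^{O(k^2)}$ calls in all, which proves Theorem~\ref{thm:reduction}. \qed

\section{An Algorithm for \cheap}
\label{sec:split}

\begin{theorem}
\label{thm:split}
\cheap can be solved deterministically in time $O(n^4)+(2r)^{O(r)}n$.
\end{theorem}

Let $V$ be the vertex set of $H$, and delete all edges of weight zero. If $H$ is now disconnected, return a $2$-cut of weight zero. Otherwise, scale the weights so that the minimum $2$-cut has weight $1$.

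Fix a vertex $z$. A nonempty set $A\subseteq V\setminus\{z\}$ is \emph{light} if $d(A)\le1.05$. Two distinct light sets are \emph{siblings} if they have the same light proper supersets. When the light sets are laminar, siblings are disjoint. In that case let $\Gamma$ be the graph whose nodes are the light sets, with
\[
A\text{ adjacent to }B\quad\Longleftrightarrow\quad A,B\text{ are siblings and }w(A,B)\ge\frac1{8r^2}.
\]
The nodes of a connected subgraph of $\Gamma$ are pairwise siblings, so they form a family.

\begin{algorithm}[ht]
\caption{$\Split(H,r)$, for connected $H$ with minimum cut $1$}
\label{alg:split}
\begin{algorithmic}[1]
\State list the $2n$ lightest $2$-cuts (all of them, if there are fewer), and record the first
\State $\cL\gets$ the light sets that are sides of listed cuts
\If{two sets $A,B\in\cL$ cross}
  \State record $\{A\cap B,\ A\setminus B,\ B\setminus A,\ V\setminus(A\cup B)\}$ \label{line:cross}
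\Else
  \State record $\cut(\cA)$ for each set $\cA$ of at most $r$ nodes that is connected in $\Gamma$ \label{line:search}
\EndIf
\State \Return a recorded cut of least price among those of gain at most $r$
\end{algorithmic}
\end{algorithm}

If Algorithm~\ref{alg:split} reaches line~\ref{line:search}, then $\cL$ is laminar and so $|\cL|<2n$. The list then either contains every $2$-cut or contains one heavier than $1.05$. Either way $\cL$ consists of all the light sets, so $\Gamma$ is defined and can be built from $\cL$.

\subsection{Dense Families}

\begin{definition}[Dense Family]
A family $\cA$ of light sets is \emph{dense} if $2\le|\cA|\le r$ and $w(\cA)\ge(|\cA|-1)/8$.
\end{definition}

By~\eqref{eq:cost}, every dense family $\cA$ satisfies
\begin{equation}
\label{eq:dense}
\price(\cut(\cA))\le1.05-\frac{|\cA|-1}{8|\cA|}\le1.05-\frac1{16}<0.99 .
\end{equation}

\begin{lemma}[Existence]
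\label{lem:exists}
If $H$ has a cut $\cT$ of gain at most $2r$ and price at most $1/1.98$, then $r\ge3$ and a dense family exists.
\end{lemma}

\begin{proof}
Let $g=\gain(\cT)$. Each of the $g+1$ parts $T\in\cT$ has $d(T)\ge1$, and $\sum_T d(T)=2w(\cT)\le\frac{100}{99}g$. Thus $w(\cT)\ge g/2$ and
\[
0\le\sum_{T\in\cT}(d(T)-1)\le\frac{g}{99}-1 .
\]
In particular $g\ge99$, so $r\ge3$.

Let $\cB$ be the family of light parts of $\cT$, and let $t=|\cB|\le g$. A part with $d(T)>1.05$ has $d(T)\le21(d(T)-1)$. The part containing $z$ has $d(T)\le21(d(T)-1)+21$. These cases cover all parts outside $\cB$, so
\[
w(\cB)\ \ge\ w(\cT)-\sum_{T\in\cT\setminus\cB}d(T)\ \ge\ \frac g2-\frac{21g}{99}\ >\ \frac g4\ \ge\ \frac t4 .
\]
Since $w(\cB)>0$, we have $t\ge2$. Let $s=\min(t,r)$. Then $s\ge2$, and $s\ge t/2$ because $t\le2r$. A uniformly random subfamily $\cA\subseteq\cB$ of size $s$ has
\[
\mathbb E[w(\cA)]=w(\cB)\cdot\frac{s(s-1)}{t(t-1)}\ge\frac{s(s-1)}{4t}\ge\frac{s-1}8 ,
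\]
so one such subfamily is dense.
\end{proof}

\subsection{Minimal Dense Families}

\begin{lemma}[Connectivity]
\label{lem:connected}
If the light sets are laminar and a dense family exists, then some dense family is connected in $\Gamma$.
\end{lemma}

\begin{proof}
Choose a dense family $\cA$ with the fewest members, and subject to that with the largest union. No proper subfamily is dense, and a one-member family has weight $0$. Therefore
\begin{equation}
\label{eq:minimal}
w(\cA')\le(|\cA'|-1)/8\qquad\text{whenever }\emptyset\ne\cA'\subsetneq\cA .
\end{equation}

\emph{The members of $\cA$ are siblings.} Otherwise there are distinct $A,B\in\cA$ and a light set $X$ that properly contains $A$ but does not properly contain $B$. A member other than $A$ is disjoint from $A$, so it cannot contain $X$. By laminarity, every member is therefore either properly inside $X$ or disjoint from $X$. In particular, $B$ is disjoint from $X$.

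Let $\cA_1$ consist of the members inside $X$, and let $\cA_2=(\cA\setminus\cA_1)\cup\{X\}$. Every edge counted in $w(\cA)$ is counted in $w(\cA_1)$ or in $w(\cA_2)$. So~\eqref{eq:minimal} gives
\[
w(\cA_2)\ge w(\cA)-w(\cA_1)\ge\frac{|\cA|-|\cA_1|}8=\frac{|\cA_2|-1}8 .
\]
As $\cA_2$ contains $X$ and $B$ and has at most $|\cA|$ members, it is dense. If $|\cA_1|\ge2$, it has fewer members than $\cA$. If $\cA_1=\{A\}$, it has equally many members and a larger union. Both contradict the choice of $\cA$.

\emph{The family $\cA$ is connected in $\Gamma$.} Divide $\cA$ in any way into nonempty subfamilies $\cA'$ and $\cA''$. By~\eqref{eq:minimal},
\[
\sum_{A\in\cA',\,B\in\cA''}w(A,B)=w(\cA)-w(\cA')-w(\cA'')\ge\frac{|\cA|-1}8-\frac{|\cA|-2}8=\frac18 .
\]
The sum has at most $r^2$ terms, so one of them is at least $1/(8r^2)$. That pair of siblings is an edge of $\Gamma$ between $\cA'$ and $\cA''$.
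\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Every cut $\cT$ has $2w(\cT)=\sum_{T\in\cT}d(T)\ge|\cT|$, and hence price at least $1/2$. The minimum $2$-cut is recorded and has price $1$. This proves condition~(a) of Definition~\ref{def:cheap}, and also condition~(b) when $\price(\cT)\ge1/1.98$.

It remains to treat a cut $\cT$ of gain at most $2r$ and price below $1/1.98$. Here it suffices to record a cut of gain at most $r$ and price at most $0.99=1.98\cdot\frac12$. By Lemma~\ref{lem:exists}, $r\ge3$ and a dense family exists. If line~\ref{line:cross} is executed, its four sets are nonempty, since the last one contains $z$. They form a cut of gain $3$ and weight at most $d(A)+d(B)\le2.1$, so of price at most $0.7$. Otherwise, by Lemma~\ref{lem:connected}, line~\ref{line:search} records $\cut(\cA)$ for some dense family $\cA$, and~\eqref{eq:dense} applies.

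We turn to the running time. The list takes $O(n^4)$ time by Theorem~\ref{thm:list}. Since $|\cL|\le2n$, all crossing, inclusion and sibling tests take $O(n^3)$ time in total. So does computing $w(A,B)$ for all siblings $A,B$, if we first tabulate the weight between each set and each vertex.

The siblings of a light set $A$ are disjoint from $A$ and from each other, and $d(A)\le1.05$. Hence $\Gamma$ has maximum degree at most $1.05\cdot8r^2\le9r^2$. A connected set of at most $r$ nodes is the node set of a walk with fewer than $2r$ steps, obtained by traversing a spanning tree. There are $(2r)^{O(r)}n$ such walks, and~\eqref{eq:cost} gives the price for each in $O(r^2)$ time. Only the best cut needs to be written out.
\end{proof}

\section{Conclusion and Open Problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:split}, the hypothesis of Theorem~\ref{thm:reduction} holds with $f(k)=(2k)^{O(k)}$. The resulting algorithm is deterministic, has ratio $1.99$, and runs in time $2^{O(k^2)}\cdot n^4$.
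\end{proof}

We chose the constants to keep the arithmetic easy, and tuning them would leave the ratio close to $2$. The argument looks only at cuts light enough to be laminar. It would be interesting to know whether a similar extremal choice can handle crossing cuts and give an equally short proof of the approximation scheme of~\cite{LSS20}.

\end{document}
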